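\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\val}{\mathsf v}
\newcommand{\quot}{\mathsf q}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title{Unions of sets of lengths in weakly Krull monoids and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

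\begin{abstract}
Let $R$ be a weakly Krull Mori domain with nonzero conductor and with prime divisors in all classes, for instance an order in a number field. Suppose that some union of sets of lengths $\U_k(R)$ is infinite, and let $\kappa$ be the least such $k$. We prove that, for all large $k$, $\U_k(R)$ is one of the two intervals $\N_{\ge\kappa}$ and $\N_{\ge\kappa+1}$. Both occur, and $\U_\kappa(R)$ need not be an interval. If $R$ is seminormal or a quadratic order, then $\U_k(R)=\N_{\ge2}$ for all $k\ge2$. The results hold for a class of monoids which includes the seminormal weakly Krull monoids studied by Geroldinger, Kainrath, and Reinhart. They complete the description of the infinite unions given by these authors, and they extend it beyond the seminormal case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $R$ be a noetherian domain which is not a field, and let $k\in\N$. A product of $k$ atoms of $R$ may also be a product of $\ell$ atoms for some $\ell\ne k$. The set $\U_k(R)$ of all $\ell$ which arise from such equations is the union of the sets of lengths containing $k$, and its supremum is denoted by $\rho_k(R)$. A basic problem of factorization theory is to describe these sets, and in particular to decide whether they have gaps.

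\smallskip
For a Krull domain with finite class group and with prime divisors in all classes, Freeze and Geroldinger \cite{FG} proved that all unions are finite intervals. For much wider classes of monoids and domains there is the Structure Theorem for Unions. It states that, for large $k$, the set $\U_k$ is an arithmetical progression up to irregular parts of bounded size at its ends (\cite{GG,FGKT,Tr,Zh}). It neither determines these parts nor shows that they are absent.

\smallskip
Precise results beyond the Krull case were obtained by Geroldinger, Kainrath, and Reinhart \cite[Theorem 5.8]{GKR}. They consider seminormal $v$-noetherian weakly Krull monoids $H$ with nontrivial conductor, finitely primary localizations, finite class group, and prime divisors in all classes. Their answer depends on the map $\pi\colon\mathfrak X(\wh H)\to\mathfrak X(H)$ between the minimal primes of the complete integral closure and those of $H$. If $\pi$ is bijective, all unions are finite intervals. Otherwise they show that $\U_k(H)\supset\N_{\ge4}$ for $k\ge4$, and that $\U_2(H)$ and $\U_3(H)$ contain $\ell$ or $\ell+1$ for each $\ell\ge2$. Sets of distances of the same monoids were studied in \cite{GZ}. Without seminormality, the unions are known to be intervals for the monoids of ideals of quadratic orders \cite[Theorem 5.2]{BGR}. In that setting the class group plays no role.

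\smallskip
In this paper we treat the case of infinite unions without assuming seminormality. Let $H$ be a monoid as above, or the multiplicative monoid of any weakly Krull Mori domain with nonzero conductor and prime divisors in all classes. Suppose that $\pi$ is not bijective, and let $\kappa$ be the least $k$ with $\rho_k(H)=\infty$. Our main result, Theorem \ref{main}, shows that
\[
\U_k(H)=\N_{\ge\kappa}\quad\text{or}\quad\U_k(H)=\N_{\ge\kappa+1}\qquad\text{for all sufficiently large }k,
\]
and that $\ell\in\U_k(H)$ for all $k,\ell\ge\kappa+2$. If some singular prime has a seminormal localization of rank at least two, or has exactly two primes above it, then $\U_k(H)=\N_{\ge2}$ for all $k\ge2$. In particular, all unions are intervals in the setting of \cite[Theorem 5.8]{GKR}. For the finite unions in that setting we determine $\rho_{2k}(H)$ (Proposition \ref{finite}).

\smallskip
One might hope that all infinite unions of an order are intervals. This is false: we construct an order $R$ in a ring of $\mathcal S$-integers with $\U_2(R)=\{3\}\cup2\N$. For this order the two alternatives above alternate with $k$. We also show that $\kappa$ can be any integer greater than one, and that the theorem has no analogue for non-seminormal orders with bijective $\pi$.

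\smallskip
Section \ref{sec2} fixes the notation. In Section \ref{sec3} we isolate a property shared by seminormal finitely primary monoids and by all finitely primary monoids coming from domains. Section \ref{sec4} contains the combinatorial work, which is done in $T$-block monoids. The main result is proved in Section \ref{sec5}, and the examples are given in Section \ref{sec6}.

\section{Arithmetical preliminaries}\label{sec2}

Our terminology is that of \cite{GHK,GKR}. We write $\N$ for the positive integers, $\N_{\ge k}=\{\ell\in\N\mid\ell\ge k\}$, and $[a,b]=\{x\in\Z\mid a\le x\le b\}$.

\smallskip\noindent{\bf Monoids and lengths.}
Monoids are commutative and cancelative. For a monoid $H$, the symbols $H^\times$, $H_\red$, $\quot(H)$, $\wh H$, and $\mathcal A(H)$ stand for its unit group, its reduced monoid, its quotient group, its complete integral closure, and its set of atoms. It is \emph{seminormal} if $x\in\quot(H)$ and $x^2,x^3\in H$ imply $x\in H$. A domain $R$ is treated through its monoid $R^\bullet$ of nonzero elements.

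Let $H\ne H^\times$ be atomic. For $a\in H$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms, with $\mathsf L(a)=\{0\}$ for units. For $k\in\N$ we set
\[
\U_k(H)=\bigcup_{a\in H,\ k\in\mathsf L(a)}\mathsf L(a),\qquad\rho_k(H)=\sup\U_k(H),\qquad\kappa(H)=\inf\{k\mid\rho_k(H)=\infty\}.
\]
Thus $\kappa(H)\in\N_{\ge2}\cup\{\infty\}$. We have $\U_k(H)+\U_\ell(H)\subset\U_{k+\ell}(H)$, and $\ell\in\U_k(H)$ if and only if $k\in\U_\ell(H)$. These two facts give the following implication (\cite[Lemma 2.1]{GKR}):
\begin{equation}\label{up}
\N_{\ge r}\subset\U_r(H)\quad\Longrightarrow\quad\N_{\ge r}\subset\U_k(H)\ \text{ for all }k\ge r.
\end{equation}

\smallskip\noindent{\bf Sequences.}
Let $G$ be an additive abelian group. The elements of the free abelian monoid $\mathcal F(G)$ are called \emph{sequences}. A sequence $S$ has a length $|S|$ and a sum $\sigma(S)\in G$. It is \emph{zero-sum free} if no nonempty subsequence has sum $0$. The atoms of $\mathcal B(G)=\{S\mid\sigma(S)=0\}$ are the \emph{minimal zero-sum sequences}. If $S$ is zero-sum free, then appending the term $-\sigma(S)$ gives a minimal zero-sum sequence. If $S$ is a minimal zero-sum sequence with $|S|\ge2$, then
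\begin{equation}\label{SS}
\{2,|S|\}\subset\mathsf L\bigl(S(-S)\bigr).
\end{equation}
For $g\in G$, we let $g^*\in\mathcal F(G)$ be the sequence with the single term $g$ if $g\ne0$, and the empty sequence if $g=0$.

\section{The local case: finitely primary monoids with substitution}\label{sec3}

A monoid $D$ is \emph{finitely primary} of rank $s$ and exponent $\alpha$ if $\wh D=\wh D^\times\times[q_1,\ldots,q_s]$ is factorial with pairwise non-associated primes $q_1,\dots,q_s$, and
\[
D\setminus D^\times\subset q_1\cdot\ldots\cdot q_s\wh D,\qquad(q_1\cdot\ldots\cdot q_s)^\alpha\wh D\subset D.
\]
Let $\val_j\colon\quot(D)\to\Z$ be the $q_j$-adic valuation. Every $\val_j$ is positive on the non-units of $D$, so $\max\mathsf L(a)\le\min_j\val_j(a)$ for $a\in D$. If $D$ is seminormal, we may take $\alpha=1$ (\cite[Lemma 3.4]{GKR}).

We say that $D$ has the \emph{substitution property} if there are an exponent $\alpha$ of $D$ and subgroups $Q_1,\ldots,Q_s\subset\quot(D)$ such that the following hold.
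\begin{enumerate}
\item[{\bf(S1)}] $\quot(D)=Q_1\cdot\ldots\cdot Q_s$, and $\val_i(Q_j)=\{0\}$ for $i\ne j$.
\item[{\bf(S2)}] If $a\in D$, $\xi\in Q_j$, $\val_j(a)\ge\alpha$, and $\val_j(a\xi)\ge\alpha$, then $a\xi\in D$.
\end{enumerate}
The property passes to $D_\red$, and it is preserved when $\alpha$ is increased. By (S1) we can fix $t_j\in Q_j$ with $\val_j(t_j)=1$. Modifying an element at a prime where its valuation is large is a familiar device, used for C-monoids in \cite{GHK} and for Hassler's ring-like monoids in \cite{Ha}. Condition (S2) is the form of it that we need.

\begin{lemma}\label{subst}
A finitely primary monoid $D$ has the substitution property if it is seminormal, or if $D=R^\bullet$ for a domain $R$.
\end{lemma}

\begin{proof}
If $D$ is seminormal, take $\alpha=1$, $Q_1=\wh D^\times\langle q_1\rangle$, and $Q_j=\langle q_j\rangle$ for $j\ge2$.

Let $D=R^\bullet$, and let $K$ be the quotient field of $R$. Then $\wh R$ is a factorial domain with finitely many primes, and $\val_1,\ldots,\val_s$ are inequivalent discrete valuations of $K$. We set
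\[
Q_j=\{\xi\in K^\times\mid\val_i(\xi-1)\ge\alpha\text{ for all }i\ne j\}.
\]
Let $y\in K^\times$. By weak approximation there are, for $j\ge2$, elements $\xi_j\in Q_j$ with $\val_j(y\xi_j^{-1}-1)\ge\alpha$. Then $y(\xi_2\cdot\ldots\cdot\xi_s)^{-1}\in Q_1$, which gives (S1). In the situation of (S2), all valuations of $a\xi-a$ are at least $\alpha$. Hence $a\xi-a\in R$, and $a\xi\in R$.
\end{proof}

\begin{lemma}\label{local}
Let $D$ be finitely primary of rank $s\ge2$. Then $\kappa(D)\le s$, and $\kappa(D)=2$ if $D$ is seminormal.
\end{lemma}

\begin{proof}
Let $\ell\in\N$ and $j\in[1,s]$. An element with $j$th valuation $\alpha\ell$ and all other valuations equal to $\alpha$ is a product of at most $\alpha$ atoms. One of them, say $u_j$, has $\val_j(u_j)\ge\ell$. All valuations of $u_1\cdot\ldots\cdot u_s$ are at least $\ell$, so this element is a product of $\lfloor\ell/\alpha\rfloor$ non-units whenever $\ell\ge\alpha$. Thus $\rho_s(D)=\infty$. If $D$ is seminormal, then $q_1(q_2\cdot\ldots\cdot q_s)^\ell$ and $q_1^\ell q_2\cdot\ldots\cdot q_s$ are atoms with product $(q_1\cdot\ldots\cdot q_s)^{\ell+1}$.
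\end{proof}

\begin{lemma}\label{lift}
Let $D$ be a reduced finitely primary monoid with the substitution property, and let $y\mapsto[y]$ be a homomorphism from $\quot(D)$ to a group of exponent $n$. Let $a\in D$ and $\xi\in Q_j$ satisfy $\val_j(a)\ge2\alpha+n$ and $\val_j(\xi)\ge0$. Then $a\xi\in D$, and the following hold.
\begin{enumerate}
\item If $a\xi=bc$ with $b,c\in D$ and $\val_j(b)\le\val_j(c)$, then $a=b'c'$ with $b',c'\in D$ such that $[b']=[b]$, $c'\ne1$, and $b'=1$ only if $b=1$.
\item If $a$ is an atom of $D$, then so is $a\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a\xi\in D$ by (S2), and 2. follows from 1. To prove 1., note that $\val_j(c)\ge\alpha$. If $\val_j(b)<\alpha$, we put $b'=b$. Otherwise we put $b'=bt_j^{-n\nu}$, where $\nu$ is chosen so that $\alpha\le\val_j(b')<\alpha+n$. Then $b'\in D\setminus\{1\}$ by (S2). In both cases $c'=a/b'$ lies in $cQ_j$ and $\val_j(c')>\alpha$. Hence $c'\in D\setminus\{1\}$ by (S2).
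\end{proof}

\section{Unions of sets of lengths in $T$-block monoids}\label{sec4}

Throughout this section, $G$ is a finite abelian group of exponent $n$, and $T=D_1\times\ldots\times D_m$, where the $D_i$ are reduced finitely primary monoids with the substitution property and a common $\alpha$. Let $\iota\colon T\to G$ be a homomorphism and $F=\mathcal F(G)\times T$. We write $A\mapsto[A]$ for the homomorphism $\quot(F)\to G$ which extends $\sigma$ and $\iota$, and we call $[A]$ the \emph{class} of $A$. We study the \emph{$T$-block monoid}
\[
B=\mathcal B(G,T,\iota)=\{A\in F\mid[A]=0\}.
\]

Let $D$ be one of the $D_i$, of rank $s$. We extend its valuations to $F$ through the projection $F\to D$, and we set $\beta=2\alpha+n$. Elements $A_1,\ldots,A_k\in F$ \emph{cover} $D$ if for every $j\in[1,s]$ some $A_i$ has $\val_j(A_i)\ge\beta$. We attach the following objects to $D$.
\begin{itemize}
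\item $E=B\cap D$. This is a nontrivial divisor-closed submonoid of $B$, and we fix an atom $x\in E$.
\item $N=N_1\cdot\ldots\cdot N_s$, where $N_j=\{\xi\in Q_j\mid[\xi]=0\}$.
\item The exponent $e$ of the group $\iota(D)$. By (S1), $y^e\in N$ for all $y\in\quot(D)$.
\item For each nonzero $g\in\iota(D)$, an element $b_g\in D$ of class $-g$ with $\val_1(b_g)$ minimal. No element of $E\setminus\{1\}$ divides $b_g$, so $b_gg\in\mathcal A(B)$.
\end{itemize}

\begin{lemma}\label{cover}~
\begin{enumerate}
\item If $U_1,\ldots,U_k\in\mathcal A(B)$ cover $D$, then $s\ge2$, and $k\in\mathsf L(yU_1\cdot\ldots\cdot U_k)$ for every $y\in D\cap N$.
\item Let $M=|G|+m\beta$. If $U_1,\ldots,U_k\in\mathcal A(B)$ and $\max\mathsf L(U_1\cdot\ldots\cdot U_k)>kM$, then $U_1,\ldots,U_k$ cover one of $D_1,\ldots,D_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $y=\xi_1\cdot\ldots\cdot\xi_s$ with $\xi_j\in N_j$, so that $\val_j(\xi_j)\ge0$. It suffices to show that $U\xi_j$ is an atom whenever $U$ is an atom with $\val_j(U)\ge\beta$. Let $a$ be the $D$-component of $U$. Suppose that $U\xi_j=(bA')(cA'')$ is a product of two non-units of $B$, where $b$ and $c$ are the $D$-components and $\val_j(b)\le\val_j(c)$. Lemma \ref{lift}.1 gives $U=(b'A')(c'A'')$, again a product of two non-units of $B$. This is a contradiction. If $s=1$, then a single atom $U_i$ covers $D$, and $x^eU_i$ would be an atom. Hence $s\ge2$.

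2. Suppose that no $D_i$ is covered, and consider any factorization of $A=U_1\cdot\ldots\cdot U_k$. An atom has at most $|G|$ terms from $G$, so at most $k|G|$ factors involve such a term. For each $i$, one of the valuations of $D_i$ is less than $k\beta$ on $A$, so fewer than $k\beta$ factors have a nontrivial $D_i$-component. Hence there are at most $kM$ factors.
\end{proof}

Lemma \ref{cover}.1 only allows us to insert multiples of $e$ copies of $x$. In the next proof we insert an arbitrary number of copies, and we compensate for the resulting change of classes by a chain of terms from $G$.

\begin{proposition}\label{chain}
If $D$ has rank $s\ge2$ and $r=\kappa(D)$, then $\N_{\ge r}\subset\U_r(B)$.
\end{proposition}

\begin{proof}
Since $\rho_r(D)=\infty$, there are atoms $a_1,\ldots,a_r$ of $D$ whose product has all valuations at least $r\beta$. So there is a partition $[1,s]=Z_1\uplus\ldots\uplus Z_r$, with empty parts allowed, such that $\val_j(a_i)\ge\beta$ for $j\in Z_i$. Let $P_i$ be the monoid of all elements of $\prod_{j\in Z_i}Q_j$ with nonnegative valuations. The classes of its elements form a subgroup $[P_i]\subset G$. By Lemma \ref{lift}.2, $a_iP_i$ consists of atoms of $D$.

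Let $\ell\in\N$, and write $x^\ell=y_1\cdot\ldots\cdot y_r$ with $y_i\in P_i$. Call an index $i$ \emph{critical} if $[y_i]\ne0$ and $[a_i]\in[P_i]$. If $i$ is not critical, then $[a_i]$ and $[a_iy_i]$ are both zero or both nonzero. If $i$ is critical, we can replace $a_i$ by an element of $a_iP_i$ so as to achieve either $[a_i]=0$ or $[a_iy_i]=0$. In each case the other class is nonzero. We use these two options alternately along the critical indices, and we put $a_i'=a_iy_i$. Then
\begin{equation}\label{rel}
a_1'\cdot\ldots\cdot a_r'=x^\ell a_1\cdot\ldots\cdot a_r,
\end{equation}
and the numbers of members of nonzero class in the families $(a_i)$ and $(a_i')$ differ by at most one.

Therefore these members can be listed as $w_1,\ldots,w_\tau$, taken alternately from the two families. Put $g_0=0$ and $g_\nu=-[w_\nu]-g_{\nu-1}$ for $\nu\in[1,\tau]$. As $[x]=0$, equation \eqref{rel} shows that the alternating sum of the $[w_\nu]$ vanishes. Hence $g_\tau=0$. The sequence $g_{\nu-1}^*g_\nu^*$ has at most two terms, all nonzero, and its sum is $-[w_\nu]\ne0$. So it is zero-sum free. Since $w_\nu\in\mathcal A(D)$, it follows that
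\[
w_\nu\,g_{\nu-1}^*g_\nu^*\in\mathcal A(B).
\]
Replace each $w_\nu$ in \eqref{rel} by this atom. Both sides are then multiplied by $g_1^*\cdot\ldots\cdot g_{\tau-1}^*$. The members of class zero are already atoms of $B$. Thus a product of $r$ atoms of $B$ equals a product of $r+\ell$ atoms.
\end{proof}

It can happen that $\kappa(B)$ is smaller than every $\kappa(D_i)$, because the $D$-component of an atom of $B$ need not be an atom of $D$. The next two propositions deal with $\kappa(B)$ itself.

\begin{proposition}\label{plus2}
If $\kappa=\kappa(B)<\infty$, then $\N_{\ge\kappa+2}\subset\U_{\kappa+2}(B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{cover}.2, there are atoms $U_1,\ldots,U_\kappa$ covering some $D$. Let $g\in\iota(D)$ have order $e$, and let $\nu\in\N_0$ and $\ell\in[0,e-1]$. We show that $\kappa+2+\nu e+\ell\in\U_{\kappa+2}(B)$. The element $A=x^{\nu e}U_1\cdot\ldots\cdot U_\kappa$ has the lengths $\kappa$ and $\kappa+\nu e$ by Lemma \ref{cover}.1.

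If $\ell=0$, we use $x^2A$. If $1\le\ell\le e-2$, then $g^{\ell+1}$ is zero-sum free, so there is a minimal zero-sum sequence $S$ of length $\ell+2$. We use $S(-S)A$ and \eqref{SS}. If $\ell=e-1\ge1$, we use
\[
x\,(b_gg)^eA=x\cdot g^e\cdot(b_g^eA).
\]
The left side has the length $1+e+\kappa+\nu e$. The right side has the length $\kappa+2$, since $g^e\in\mathcal A(B)$ and $b_g^ex^{\nu e}\in D\cap N$.
\end{proof}

To pass from $\kappa+2$ to $\kappa+1$ we need a zero-sum lemma. Let $G_1,\ldots,G_s$ be subgroups of $G$, and let $\Gamma=G_1\oplus\ldots\oplus G_s$ be their external direct sum. Let $\sigma\colon\Gamma\to G$ be the sum map and $\Gamma_0$ its kernel. The support of $h\in\Gamma$ is $\supp(h)=\{j\mid h_j\ne0\}$. We call $h$ \emph{zero-sum free} if $h_1^*\cdot\ldots\cdot h_s^*$ is zero-sum free.

\begin{lemma}\label{zerosum}
Let $d\ge2$, and let $\Lambda\colon\Gamma_0\to\Z/d\Z$ be an epimorphism. Then there is a $\gamma\in\Gamma$ with $\sigma(\gamma)\ne0$ such that
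\[
\{\Lambda(h)\mid h\in\Gamma_0,\ \gamma+h\text{ is zero-sum free}\}=\Z/d\Z.
\]
\end{lemma}

\begin{proof}
A sum of zero-sum free elements from distinct primary components of $\Gamma$ is zero-sum free. So we may treat the prime divisors of $d$ separately, and assume that $G$ is a $p$-group and $d=p^f$.

Choose $h^{(0)}\in\Gamma_0$ with $\Lambda(h^{(0)})=1$ and with support of minimal size. For $i\in[1,f-1]$, choose $h^{(i)}\in\Gamma_0$ with support of minimal size subject to
\[
\Lambda(h^{(i)})=p^i\qquad\text{and}\qquad h_j^{(i)}\in\langle ph_j^{(i-1)}\rangle\ \text{ for all }j.
\]
The element $ph^{(i-1)}$ satisfies these conditions, so the choice is possible. The supports are nonempty and decreasing, so we may assume that all of them contain $1$. We write $k=h^{(0)}$ and $J=\supp(k)\setminus\{1\}$. Note that $J\ne\emptyset$.

\begin{enumerate}
\item[{\bf A1.}] The nonzero coordinates of each $h^{(i)}$ form a minimal zero-sum sequence.
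\item[{\bf A2.}] If $k_1=\sum_{j\in J}m_jk_j$ with $m_j\in\Z$, then $m_j\equiv-1\bmod p$ for all $j\in J$.
\end{enumerate}

\emph{Proof of} {\bf A1}. Otherwise $h^{(i)}$ is a sum of two nonzero elements of $\Gamma_0$ with disjoint supports. The value of $\Lambda$ on one of them is not divisible by $p^{i+1}$. A suitable multiple of that element contradicts the choice of $h^{(i)}$.

\emph{Proof of} {\bf A2}. By the choice of $k$, the value of $\Lambda$ is divisible by $p$ on every element of $\Gamma_0$ with smaller support than $k$. Define $k'\in\Gamma$ by $k_j'=(m_j+1)k_j$ for $j\in J$ and $k'_j=0$ otherwise. Then $\sigma(k')=k_1-k_1=0$. For $j\in J$, both $k'$ and $(m_j+1)k-k'$ have smaller support than $k$. Adding their values, we obtain $p\mid m_j+1$.

\smallskip
We set $\gamma=(k_1,0,\ldots,0)$, which is zero-sum free and has nonzero sum. Every nonzero element of $\Z/d\Z$ has the form $\Lambda(uh^{(i)})$ with $p\nmid u$. So it remains to show that $\gamma+uh^{(i)}$ is zero-sum free. Suppose that its coordinates sum to zero over a nonempty subset $I$ of its support. Then $1\in I$ by {\bf A1}, and hence
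\[
k_1=u\sum_{j\in I'}h_j^{(i)},\qquad\text{where }I'=\supp(h^{(i)})\setminus I\subset J.
\]
If $i\ge1$, then $h_j^{(i)}\in\langle pk_j\rangle$ for all $j$, which contradicts {\bf A2}. If $i=0$, then {\bf A2} forces $I'=J$, that is, $I=\{1\}$. This is impossible, because $I$ lies in the support and has sum zero.
\end{proof}

\begin{proposition}\label{plus1}
If $\kappa=\kappa(B)<\infty$, then $\N\setminus\U_{\kappa+1}(B)$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{cover}, there are atoms $U_1,\ldots,U_\kappa$ covering some $D$ of rank $s\ge2$. Put $A=U_1\cdot\ldots\cdot U_\kappa$. The set
\[
\Sigma=\bigcup_{w\in D\cap N}\mathsf L(w)
\]
is an additive submonoid of $\N_0$ which contains $e$. So it contains all large multiples of $d=\gcd\Sigma$. If $d=1$, the assertion follows by applying Lemma \ref{cover}.1 to the elements $x\cdot wA$ with $w\in D\cap N$. Suppose that $d\ge2$.

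If $y\in E$ and $\ell,\ell'\in\mathsf L(y)$, then $e\ell$ and $(e-1)\ell+\ell'$ lie in $\mathsf L(y^e)\subset\Sigma$. Hence $\ell\equiv\ell'\bmod d$, and the length modulo $d$ defines an epimorphism $\lambda\colon\quot(E)\to\Z/d\Z$. If $y\in\quot(D)$ has class zero, then $yx^{e\nu}\in E$ for all large $\nu$. It follows that $\quot(E)=\{y\in\quot(D)\mid[y]=0\}$ and that $\lambda$ vanishes on $N$. Let $G_j=[Q_j]$. By (S1), we obtain a well-defined epimorphism
\[
\Lambda\colon\Gamma_0\to\Z/d\Z,\qquad\Lambda\bigl([\xi_1],\ldots,[\xi_s]\bigr)=\lambda(\xi_1\cdot\ldots\cdot\xi_s)\quad(\xi_j\in Q_j).
\]

\begin{enumerate}
\item[{\bf A3.}] For each $j\in[1,s]$ there is a $W_j\in E$ such that $W_j\xi\,(-[\xi])^*\in\mathcal A(B)$ for all $\xi\in Q_j$ with $\val_j(\xi)\ge0$.
\end{enumerate}

\emph{Proof of} {\bf A3}. Fix $i\ne j$. Among the elements of $E$ with $j$th valuation at least $\alpha$, choose $W_j$ with $\val_i(W_j)$ minimal. After multiplying it by a power of $t_j^n$, we may assume that $\val_j(W_j)\ge2\alpha$. Suppose that $W_j\xi\,(-[\xi])^*$ is not an atom. Then $W_j\xi=yc$ with $y\in E\setminus\{1\}$ and $c\in D\setminus\{1\}$. Both $\val_i(y)$ and $\val_i(c)$ are less than $\val_i(W_j)$. By minimality, $\val_j(y)<\alpha$, and so $\val_j(c)\ge\val_j(c\xi^{-1})>\alpha$. Now (S2) gives $c\xi^{-1}\in E$, which contradicts the minimality of $\val_i(W_j)$.

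\smallskip
Let $\gamma$ be as in Lemma \ref{zerosum}, and put $g=\sigma(\gamma)\in\iota(D)\setminus\{0\}$. Let $h\in\Gamma_0$ be such that $\gamma+h=(g_1,\ldots,g_s)$ is zero-sum free. Choose $\xi_j\in Q_j$ with $[\xi_j]=g_j$ and $\val_j(\xi_j)\ge0$. Then
\[
U_0=g\,(-g_1)^*\cdot\ldots\cdot(-g_s)^*,\qquad V_0=b_gg,\qquad V_j=W_j\xi_j(-g_j)^*\quad(j\in[1,s])
\]
are atoms of $B$, and
\[
V_0\cdot\ldots\cdot V_s=yU_0,\qquad\text{where }y=b_g\prod_{j=1}^sW_j\xi_j\in E.
\]
Choose $\nu$ such that $z=y^{-1}x^{e\nu}\in E$. For each $w\in D\cap N$ we have
\[
wzV_0\cdot\ldots\cdot V_sA=U_0\cdot(wx^{e\nu}A),
\]
and the right side has the length $\kappa+1$ by Lemma \ref{cover}.1. Hence
\[
\Sigma+\mathsf L(z)+s+1+\kappa\subset\U_{\kappa+1}(B).
\]
So $\U_{\kappa+1}(B)$ contains all large integers in the residue class $s+1+\kappa-\lambda(y)$ modulo $d$. Finally, $\lambda(y)-\Lambda(h)$ does not depend on $h$. By Lemma \ref{zerosum}, every residue class occurs.
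\end{proof}

\section{Weakly Krull monoids and domains}\label{sec5}

For a monoid $H$, let $\mathfrak X(H)$ be the set of its minimal nonempty prime $s$-ideals. It is \emph{weakly Krull} if $H=\bigcap_{\p\in\mathfrak X(H)}H_\p$ and each element lies in only finitely many $\p\in\mathfrak X(H)$. Let $H$ be a $v$-noetherian weakly Krull monoid with conductor $\mathfrak f=(H:\wh H)\ne\emptyset$, such that each $H_\p$ is finitely primary. Let $G=\mathcal C_v(H)$ be its $v$-class group, and let $\pi\colon\mathfrak X(\wh H)\to\mathfrak X(H)$ be the map $\mathfrak P\mapsto\mathfrak P\cap H$. We use the following known facts.

The rank of $H_\p$ is $s_\p=|\pi^{-1}(\p)|$ (\cite[Lemma 5.1.3]{GKR}). The set $\mathcal P^*=\{\p\in\mathfrak X(H)\mid\p\supset\mathfrak f\}$ is finite, and $H_\p$ is a discrete valuation monoid for all $\p\in\mathcal P=\mathfrak X(H)\setminus\mathcal P^*$ (\cite[Theorem 2.6.5]{GHK}). By \cite[Proposition 5.3.4]{GKR}, the monoid of $v$-invertible $v$-ideals is isomorphic to
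\[
\mathcal F(\mathcal P)\times T,\qquad\text{where }T=\prod_{\p\in\mathcal P^*}(H_\p)_\red.
\]
Let $\iota\colon T\to G$ be the class map. If every class contains some $\p\in\mathcal P$, then there is a transfer homomorphism from $H$ to $\mathcal B(G,T,\iota)$ (\cite[Proposition 3.4.8]{GHK}). Transfer homomorphisms preserve sets of lengths, so
\begin{equation}\label{transfer}
\U_k(H)=\U_k\bigl(\mathcal B(G,T,\iota)\bigr)\quad\text{for all }k\in\N.
\end{equation}

By Lemma \ref{subst}, the assumption on the localizations in the next theorem holds for all monoids considered in \cite[Theorem 5.8]{GKR}. It also holds for every weakly Krull Mori domain with nonzero conductor, since the localizations of such a domain are finitely primary (\cite[Proposition 2.10.7]{GHK}). If $G$ is finite and $\pi$ is bijective, then all unions are finite (see Lemma \ref{cover}). So the theorem covers all cases in which an infinite union exists. For orders, this criterion goes back to Halter-Koch \cite{HK}. The case of an infinite class group is well known, and we include it for completeness.

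\begin{theorem}[\bf Structure of unions]\label{main}
Let $H$ be a $v$-noetherian weakly Krull monoid with conductor $\mathfrak f\ne\emptyset$ such that, for each $\p\in\mathfrak X(H)$, $H_\p$ is finitely primary of rank $s_\p$ and has the substitution property. Suppose that every class of $G=\mathcal C_v(H)$ contains some $\p\in\mathfrak X(H)$ with $\p\not\supset\mathfrak f$.
\begin{enumerate}
\item Suppose that $G$ is infinite, or that there is a $\p$ with $s_\p=2$, or that there is a $\p$ with $s_\p\ge2$ and $H_\p$ seminormal. Then
\[
\U_k(H)=\N_{\ge2}\quad\text{for all }k\ge2.
\]
\item Suppose that $G$ is finite and that $\pi$ is not bijective. Set $\kappa=\kappa(H)$ and $s=\min\{s_\p\mid s_\p\ge2\}$.
\begin{enumerate}
\item We have $2\le\kappa\le s$, and $\ell\in\U_k(H)$ for all $k,\ell\ge\min\{s,\kappa+2\}$.
\item The set $\U_{\kappa+1}(H)$ contains all but finitely many positive integers.
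\item For all sufficiently large $k$,
\[
\U_k(H)=\N_{\ge\kappa}\quad\text{or}\quad\U_k(H)=\N_{\ge\kappa+1}.
\]
Which alternative holds depends only on $k$ modulo $\exp(G)$, and the first one holds if $k\equiv\kappa\bmod\exp(G)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{transfer}, we may work with $B=\mathcal B(G,T,\iota)$. If $G$ is finite and $s_\p\ge2$, then Proposition \ref{chain} and \eqref{up} yield
\begin{equation}\label{loc}
\ell\in\U_k(B)\quad\text{for all }k,\ell\ge\kappa(H_\p).
\end{equation}

1. If $G$ is finite, then $\kappa(H_\p)=2$ by Lemma \ref{local}, and we apply \eqref{loc}. If $G$ is infinite, it has minimal zero-sum sequences of every length. Since $\mathcal B(G)\subset B$ is divisor-closed, we apply \eqref{SS} and \eqref{up}.

2.(a) By Lemma \ref{local} and \eqref{loc}, we have $\ell\in\U_k(B)$ for all $k,\ell\ge s$. In particular, $\kappa\le s$. For $k,\ell\ge\kappa+2$ we use Proposition \ref{plus2} and \eqref{up}.

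2.(b) This is Proposition \ref{plus1}.

2.(c) Let $k$ be large. For $\ell<\kappa$ the set $\U_\ell(B)$ is finite, so $\ell\notin\U_k(B)$. By (b) we have $\kappa+1\in\U_k(B)$, and by (a) we have $\N_{\ge\kappa+2}\subset\U_k(B)$. Thus one of the two alternatives holds, and it is the first one precisely when $k\in\U_\kappa(B)$.

Suppose that $k\in\U_\kappa(B)$ and $k>\kappa M$, with $M$ as in Lemma \ref{cover}.2. Then some product of $\kappa$ atoms covering some $D$ has the length $k$. Multiplying it by $x^{\exp(G)}\in D\cap N$, we obtain $k+\exp(G)\in\U_\kappa(B)$. Hence each residue class modulo $\exp(G)$ has either all of its large members in $\U_\kappa(B)$ or none of them. The same argument gives $\kappa+\exp(G)\N_0\subset\U_\kappa(B)$.
\end{proof}

\begin{corollary}\label{cor}~
\begin{enumerate}
\item Let $H$ be as in Theorem \ref{main} and seminormal. Then all unions $\U_k(H)$ are intervals.
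\item Let $\mathcal O$ be an order in a number field $K$, and suppose that two distinct primes of $\mathcal O_K$ lie above the same prime of $\mathcal O$. Then $\U_k(\mathcal O)$ is an infinite interval for all large $k$, and $\ell\in\U_k(\mathcal O)$ for all $k,\ell\ge[K:\Q]$. If $\mathcal O$ is seminormal or $K$ is quadratic, then $\U_k(\mathcal O)=\N_{\ge2}$ for all $k\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. If $G$ is finite and $\pi$ is bijective, this is \cite[Theorem 5.8.2.(a)]{GKR}, or \cite{FG} if $H$ is Krull. Otherwise Theorem \ref{main}.1 applies.

2. The group $\Pic(\mathcal O)$ is finite, each class contains infinitely many primes (\cite[Corollary 2.11.16]{GHK}), and $s_\p\le[K:\Q]$ for all $\p$.
\end{proof}

We add a result on the maxima of the finite unions in the seminormal case. It adapts the classical argument for Krull monoids, where $\mathsf D_H$ below is the Davenport constant of $G$. For orders whose conductor is a prime ideal of the maximal order, the elasticity was determined by Kettinger and Moles (see \cite[Section 3]{KM}).

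\begin{proposition}\label{finite}
Let $H$ be as in Theorem \ref{main} and seminormal, with $2\le|G|<\infty$ and $\pi$ bijective. For $\p\in\mathcal P^*$, let $C_\p\subset G$ be the set of classes of the atoms of $(H_\p)_\red$, and let $I_0=\{\p\in\mathcal P^*\mid0\in C_\p\}$. Let $\mathsf D_H$ be the maximum of $|S|+|I|$ over all $I\subset I_0$ and all minimal zero-sum sequences of the form $S=S'\prod_{\p\in I}g_\p$ with $g_\p\in C_\p$. Then, for all $k\in\N$,
\[
\rho_{2k}(H)=k\mathsf D_H\qquad\text{and}\qquad k\mathsf D_H+1\le\rho_{2k+1}(H)\le k\mathsf D_H+\lfloor\mathsf D_H/2\rfloor.
\]
\end{proposition}

\begin{proof}
We work in $B\subset F=\mathcal F(G)\times T$. The non-units of $D_\p=(H_\p)_\red$ are the elements $\epsilon q_\p^\nu$ with $\epsilon\in\wh{D_\p}^\times$ and $\nu\in\N$. For $\p\in I_0$ we choose $q_\p$ of class zero. Define a homomorphism $w\colon F\to\N_0$ by giving the weight $2$ to $0\in G$ and to the atoms of $D_\p$ with $\p\in I_0$, and the weight $1$ to all other atoms of $F$.

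Let $U\in\mathcal A(B)$, and write it as a product of atoms of $F$. Their classes form a minimal zero-sum sequence. For $\p\in I_0$, at most one of them lies in $D_\p$, since otherwise $q_\p$ would be a proper divisor of $U$. Hence $2\le w(U)\le\mathsf D_H$, and so $\rho_k(B)\le k\mathsf D_H/2$ for all $k$.

Since $|G|\ge2$, the maximum $\mathsf D_H$ is attained by a pair $(S,I)$ with $|S|\ge2$. For $\p\in I$ choose $\epsilon_\p\in\wh{D_\p}^\times$ of class $g_\p$. Then $S'\prod_{\p\in I}\epsilon_\p q_\p$ and $(-S')\prod_{\p\in I}\epsilon_\p^{-1}q_\p$ are atoms of $B$. Their product has the length $|S'|+2|I|=\mathsf D_H$. This gives the lower bounds.
\end{proof}

\section{On the sharpness of the main result}\label{sec6}

Two of our examples use the following construction. Let $\mathcal O$ be an order in a number field, and let $\chi\colon\Pic(\mathcal O)\to G$ be an epimorphism. Choose a finite set $\mathcal S$ of primes, not containing the conductor, whose classes generate the kernel of $\chi$. Let $\mathcal O_\chi$ be the intersection of the localizations of $\mathcal O$ at all maximal ideals outside $\mathcal S$. This is an order in a ring of $\mathcal S$-integers, with the same singular localizations as $\mathcal O$. Its Picard group is $G$, its class map is induced by $\chi$, and every class contains infinitely many primes. Thus Theorem \ref{main} applies to $\mathcal O_\chi$.

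\begin{example}[\bf All values of $\kappa$ occur]\label{ex1}
Let $s\ge2$, and let $K$ be a number field of degree $s$ in which a prime $p>s$ splits completely. In $\mathcal O_K\otimes\Z_p=\Z_p^s$ consider the local ring $A=\Z_p[\theta]$, where $\theta=(p,2p,\ldots,sp)$. It contains $p^\alpha\Z_p^s$ for some $\alpha\in\N$. Let $\mathcal O=\mathcal O_K\cap A$ and $R=\mathcal O_\chi$, where $\chi$ is trivial. By approximation, $T$ is the reduced monoid of the non-zero-divisors of $A$. We show that $\kappa(R)=s$.

Let $a\in A$ be a non-zero-divisor with two coordinates of valuation at least $2\alpha$, say the first two. Then $(0,0,a_3,\ldots,a_s)=f(\theta)$ for some $f\in\Z_p[X]$, and $f=(X-p)f_1$ with $f_1\in\Z_p[X]$ and $f_1(2p)=0$. Put $b=\theta-p$ and $c=f_1(\theta)$. We replace $c_2=0$ by $a_2/b_2$. If $p^\alpha\mid c_1$, we replace $c_1$ by $p^\alpha$. Then we replace $b_1=0$ by $a_1/c_1$. All changes lie in $p^\alpha\Z_p^s$, so we obtain non-units $b,c\in A$ with $a=bc$.

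Thus an atom has at most one coordinate of valuation at least $2\alpha$. A product of $k<s$ atoms therefore has a coordinate of valuation less than $2\alpha k$, and so $\rho_k(R)<\infty$. By Theorem \ref{main}, $\kappa(R)=s$ and $\U_k(R)=\N_{\ge s}$ for all large $k$. In particular, Theorem \ref{main}.1 fails without seminormality for every rank $s\ge3$.
\end{example}

\begin{example}[\bf An infinite union with infinitely many gaps]\label{ex2}
We construct an order $R$ in a ring of $\mathcal S$-integers with $|\Pic(R)|=2$, with one singular prime, of rank three, and with
\begin{equation}\label{U2}
\U_2(R)=\{3\}\cup2\N.
\end{equation}
By Theorem \ref{main}.2.(a), it follows that $\U_k(R)=\N_{\ge2}$ for even $k\ge4$, and that $\U_k(R)=\N_{\ge3}$ for odd $k\ge5$. Hence $\kappa+1$ cannot be replaced by $\kappa$ in Theorem \ref{main}.2.(b), and both alternatives in 2.(c) occur.

\smallskip\noindent
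STEP 1: A subspace. Let $L$ be a sufficiently large finite field of characteristic $3$, with trace $\Tr\colon L\to\mathbb F_3$. Let $\mu_1,\mu_2,\mu_3\in L$ be distinct elements of trace zero, and set
\[
\mathcal V=\{(a_1,a_2,a_3)\in L^3\mid a_1+a_2+a_3=\Tr(\mu_1a_1+\mu_2a_2+\mu_3a_3)\}.
\]
The additive maps $a\mapsto a-\Tr(\mu_ia)$ are injective, hence bijective. So any two coordinates of a vector in $\mathcal V$ can be prescribed, and they determine the third. In particular, a nonzero vector in $\mathcal V$ has at most one zero coordinate.

\begin{enumerate}
\item[{\bf A1.}] Every $\mathbf y\in L^3$ with at most one zero coordinate is a coordinatewise product $\mathbf a\mathbf b$ with $\mathbf a\in\mathcal V\cap(L^\times)^3$ and $\mathbf b\in\mathcal V$.
\end{enumerate}

\emph{Proof of} {\bf A1}. By symmetry, let $y_1y_2\ne0$. In $L(X)$ put
\[
(u_1,u_2,u_3)=(X,-1-X,1),\qquad\phi=\sum_{i}y_i/u_i,\qquad a_i=\phi u_i,\qquad b_i=y_i/a_i.
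\]
Then $\sum a_i=0$ and $\sum b_i=1$. Let $\Phi_1=\sum\mu_ia_i$ and $\Phi_2=\sum\mu_ib_i$. We need an $r\in L\setminus\{0,-1\}$ with $\phi(r)\ne0$, $\Tr\Phi_1(r)=0$, and $\Tr\Phi_2(r)=1$.

The function $\Phi_1$ has a simple pole at $0$, because $\mu_2\ne\mu_3$. The function $\Phi_2$ has degree at most two, with $\Phi_2(0)=\mu_1$ and $\Phi_2(-1)=\mu_2$. So it is regular at $0$ and not constant. Hence every nontrivial $\mathbb F_3$-linear combination $\Phi$ of $\Phi_1$ and $\Phi_2$ has bounded degree and a pole of order one or two on the projective line. For a rational function $\Phi$ with a pole of order prime to the characteristic, Weil's estimate (see \cite{MM}) bounds the sum of a nontrivial additive character over the values of $\Phi$ on $L$ by $O(\deg(\Phi)|L|^{1/2})$. Therefore the number of suitable $r$ is $|L|/9+O(|L|^{1/2})$, with an absolute constant. This proves {\bf A1}.

\smallskip\noindent
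STEP 2: The order. Let $K_0$ be a number field having three ramified primes above $3$ with residue field $L$. Choose $\delta\in K_0^\times$ which is a unit at these primes, a non-square at the first two, and a square at the third. Choose $\delta'\in K_0^\times$ which is a square at the three primes, and such that $\delta/\delta'$ is a square at all places ramified in $K_0(\sqrt\delta)$. Let $K=K_0(\sqrt{\delta'})$, and let $\mathfrak P_1,\mathfrak P_2,\mathfrak P_3$ be primes of $K$ above the three given ones. The completions do not change, and $K(\sqrt\delta)/K$ is an everywhere unramified quadratic extension. Its Artin map is an epimorphism $\chi\colon\Pic(\mathcal O_K)\to G=\{0,g\}$ with $\chi(\mathfrak P_1)=\chi(\mathfrak P_2)=g$ and $\chi(\mathfrak P_3)=0$.

Let $\mathfrak P=\mathfrak P_1\mathfrak P_2\mathfrak P_3$, and choose $t\in\mathcal O_K$ of valuation one at each $\mathfrak P_j$. For $y\in K$ integral at the three primes, let $\overline y\in L^3$ be its reduction. Put
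\[
\mathfrak m=\{y\in\mathfrak P\mid\overline{y/t}\in\mathcal V\}\qquad\text{and}\qquad\mathcal O=\Z+\mathfrak m.
\]
Since $3\in\mathfrak P^2\subset\mathfrak m$, this is an order whose only singular prime is $\mathfrak m$. We view $\chi$ as a map on $\Pic(\mathcal O)$, and we set $R=\mathcal O_\chi$ and $D=(\mathcal O_{\mathfrak m}^\bullet)_\red$. The non-units of $D$ are represented by the $y\in K^\times$ with $\val_1(y),\val_2(y),\val_3(y)\ge1$ and $\overline{y/t}\in\mathcal V$. Their classes are $[y]=(\val_1(y)+\val_2(y))g$. The valuation vectors $\val(y)$ which occur are those with all entries at least $2$, and those with at least two entries equal to $1$.

\begin{enumerate}
\item[{\bf A2.}] If all valuations of $y\in D$ are at least $2$, then $y=bc$ with non-units $b,c\in D$ such that $\val_j(b)\in\{1,\val_j(y)-1\}$ for all $j$.
\end{enumerate}

\emph{Proof of} {\bf A2}. Let $\mathbf y=\overline{y/t^2}$. If $\mathbf y$ has at most one zero coordinate, take $\mathbf a$ from {\bf A1} and $b$ with $\overline{b/t}=\mathbf a$. If $\mathbf y=0$, take any $b$ with $\val(b)=(1,1,1)$. In the remaining case we may assume by symmetry that $\mathbf y=(0,0,y_3)$ with $y_3\ne0$. Choose $(0,a_2,a_3)$ and $(c_1,0,c_3)$ in $\mathcal V$ with $a_3c_3=y_3$. Then $a_2c_1\ne0$. By approximation there is a $b\in K$ such that $y/(bt)$ reduces to $c_1$ at $\mathfrak P_1$, and $b/t$ reduces to $a_2$ at $\mathfrak P_2$ and to $a_3$ at $\mathfrak P_3$. Then $\overline{b/t}=(0,a_2,a_3)$ and $\overline{y/(bt)}=(c_1,0,c_3)$, and $\val(b)=(\val_1(y)-1,1,1)$. This proves {\bf A2}.

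\smallskip\noindent
STEP 3: Lengths. We work in $B=\mathcal B(G,D,\iota)$ and put $E=B\cap D$. By {\bf A2}, the atoms of $D$ are the elements having a valuation equal to $1$. An atom of $D$ of class $g$ therefore has valuation vector $(2\nu,1,1)$ or $(1,2\nu,1)$. If $y\in E\setminus\{1\}$ and $\val_1(y)$ is even, then $\val_2(y)$ is even too, and {\bf A2} splits $y$ inside $E$. So $\val_1$ is odd on all atoms of $E$. Consequently, every length of an element $y\in E$ is congruent to $\val_1(y)$ modulo $2$.

The atoms of $B$ are $0$, $g^2$, the elements $ag$ with $a\in\mathcal A(D)$ of class $g$, and the atoms of $E$. An atom of $E$ is either an atom of $D$, or a product of two atoms of class $g$, in which case $\val_3=2$. Consider a product $U_1U_2$ of two atoms. If one of them is $0$, its only length is $2$. If both lie in $E$, all its lengths are even. Otherwise we may assume that $U_1=g^2$ or $U_1=ag$. For $y\in D$, the lengths of $g^\nu y$ are at most $\lfloor\nu/2\rfloor+\min_j\val_j(y)$. This bound is at most $3$ if $U_1=g^2$, and also if $U_1=ag$ and $\val_3(U_2)\le2$. If $U_1=ag$ and $\val_3(U_2)\ge3$, then $U_2\in E$ and $\val_1(U_2)=\val_2(U_2)=1$, so the bound is $2$. Hence $\U_2(B)\subset\{3\}\cup2\N$.

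Conversely, if $\val(a)=(2,1,1)$, then $a^2$ is a product of two atoms of $E$. So $(ag)^2=a^2g^2$ has the length $3$. Let $\ell\ge4$ be even, and choose atoms $x,u\in E$ with $\val(x)=(1,1,1)$ and $\val(u)=(1,1,\ell-2)$. Then $x^\ell/u\in E$ has valuation vector $(\ell-1,\ell-1,2)$. Its lengths are odd and at most $2$, so it is an atom. Thus $\ell\in\U_2(B)$, and \eqref{U2} is proved.
\end{example}

For bijective $\pi$, quadratic orders with minimal distance two were found in \cite[Theorem 4.14]{BGR} and studied further in \cite{Re}. Their unions are not intervals. The next example builds on the same phenomenon. It shows that the unions of an order need not even be arithmetical progressions for large $k$.

\begin{example}[\bf Finite unions without seminormality]\label{ex3}
Let $K=\Q(\sqrt{105})$, which has class number two, and let $\mathcal O=\Z+105\mathcal O_K$. We claim that, for every even $k\ge2$,
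\[
\{3k-3,\,3k-2,\,3k\}\subset\U_k(\mathcal O)\qquad\text{and}\qquad3k-1\notin\U_k(\mathcal O).
\]
The $\nu$th power of the unit $41+4\sqrt{105}$ lies in $\mathcal O$ only if $105\mid\nu$. So the class number formula for orders (see \cite[Examples 5.7.7]{GKR}) gives $\Pic(\mathcal O)\cong\Pic(\mathcal O_K)=\{0,g\}$. The prime above $5$ is generated by $10+\sqrt{105}$. The prime above $3$ is not principal, since $X^2-105Y^2=\pm12$ has no solution modulo $5$. The product of the three ramified primes is principal, so the prime above $7$ is not principal either.

We have $T=D_3\times D_5\times D_7$, where $D_p$ has rank one and its non-units are the elements of valuation at least $2$. Let $u_p$ and $z_p$ stand for arbitrary elements of $D_p$ of valuation $2$ and $3$, respectively. Define a weight $w$ to be the valuation on each $D_p$, with $w(g)=1$ and $w(0)=2$. The atoms of $B$ are
\[
0,\ g^2,\ u_3,\ u_5,\ u_7\ \ (w=2),\qquad z_5\ \ (w=3),\qquad z_3g,\ z_7g\ \ (w=4),\qquad z_3z_7\ \ (w=6).
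\]
The squares of $z_5$, $z_3g$, and $z_3z_7$ have the lengths $3$, $4$, and $6$, respectively. Multiplying them by $(z_3z_7)^{k-2}$ gives the first assertion.

Suppose that a product $A$ of $k$ atoms has the length $3k-1$. Then $w(A)\ge6k-2$. If all $k$ atoms have weight $6$, then every atom dividing $A$ has weight $2$ or $6$, so all lengths of $A$ are congruent to $3k$ modulo $2$. Otherwise one of the $k$ atoms has weight $4$ and the others have weight $6$. Then $g$ occurs exactly once in $A$, so every factorization contains an atom of weight $4$ and has length at most $3k-2$. Both cases are contradictory.
\end{example}

\begin{remark}
In the situation of Theorem \ref{main}.2, we have $\ell\in\U_k(H)$ for all but finitely many pairs $k,\ell>\kappa$. Any exceptional pair has $\min\{k,\ell\}=\kappa+1$, and there are none if $s\le\kappa+1$. We do not know whether exceptional pairs exist.
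\end{remark}

\end{document}
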